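\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title{Smooth Cancellation of Hyperbolic Four-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed oriented hyperbolic $4$-manifold, and let $P$ and $Q$ be closed, oriented and simply connected. We prove that if $M\#P$ and $M\#Q$ are diffeomorphic as oriented manifolds, then so are the $N$-fold connected sums of $P$ and of $Q$, for some $N\ge 1$. The same holds for every nonpositively curved locally symmetric $M$ of signature zero. This is a four-dimensional analogue of a theorem of Farrell and Jones. Granting the recently announced exotic $4$-spheres, it follows that each such $M$ has infinitely many smooth structures. The proof uses an invariant defined by regluing the $4$-sphere with the help of expanding immersions into $M$.
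\end{abstract}

\maketitle

\section{Introduction}

A smooth manifold is an \emph{exotic copy} of $M$ if it is homeomorphic but not diffeomorphic to $M$. A central problem in dimension four asks whether every closed smooth $4$-manifold has infinitely many exotic copies; see~\cite{FS}. Hyperbolic manifolds are a natural test case. By Mostow rigidity, the fundamental group singles out one smooth structure, and the question is how many others there are.

In dimensions at least five, Farrell and Jones~\cite{FJ} showed that $M\#\Sigma$ is an exotic copy of $M$ whenever $M$ is a closed stably parallelizable hyperbolic manifold and $\Sigma$ is an exotic sphere. Their proof recovers $\Sigma$ from $M\#\Sigma$ by smoothing theory, which cannot distinguish homotopy $4$-spheres. Now that exotic $4$-spheres have been announced~\cite{OA1,OA2}, one would like to know how much of $\Sigma$ survives in $M\#\Sigma$ in dimension four; see~\cite[Section~1]{AP}. We show that $\Sigma$ survives up to passing to multiples.

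Write $NP$ for the connected sum of $N$ copies of $P$, and $\cong$ for orientation-preserving diffeomorphism.

\begin{thm}\label{thm:main}
Let $M$ be a closed oriented Riemannian $4$-manifold of signature zero. Suppose that $M$ is negatively curved, or that it is nonpositively curved and locally symmetric. Let $P$ and $Q$ be closed oriented simply connected $4$-manifolds. If $M\#P\cong M\#Q$, then $NP\cong NQ$ for some $N\ge1$.
\end{thm}

Among nonpositively curved locally symmetric $4$-manifolds, the signature condition excludes only the complex hyperbolic ones, because the other model spaces have orientation-reversing isometries. The theorem therefore covers all closed oriented real hyperbolic $4$-manifolds, the $4$-torus, and all products of two closed oriented surfaces of positive genus. In particular, if such a manifold absorbs a homotopy sphere $\Sigma$, then $\Sigma$ has finite order.

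For hyperbolic manifolds we obtain a classification. Call two oriented manifolds \emph{commensurable} if they have finite covers that are orientation-preservingly diffeomorphic.

\begin{cor}\label{cor:comm}
Let $M$ be a closed oriented real hyperbolic $4$-manifold, and let $P$ and $Q$ be as above. Then $M\#P$ and $M\#Q$ are commensurable if and only if $NP\cong NQ$ for some $N\ge1$.
\end{cor}

The application to smooth structures needs the following input. It is announced in~\cite[Theorem~1.3]{OA2}, and we use it in the form quoted in~\cite[Section~3]{AP}.
\begin{itemize}
\item[(S)] There are oriented homotopy $4$-spheres $X_1,X_2,\dots$ such that $NX_i\not\cong NX_j$ for all $i\ne j$ and all $N\ge1$.
\end{itemize}
A single homotopy sphere with pairwise distinct multiples would also give~(S).

\begin{cor}\label{cor:infinite}
Assume \textup{(S)}. Then every manifold $M$ as in Theorem~\ref{thm:main} has infinitely many pairwise nondiffeomorphic smooth structures. If $M$ is real hyperbolic, they can be chosen so that no two have diffeomorphic finite covers.
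\end{cor}

We have not verified (S), and Corollary~\ref{cor:infinite} is conditional on it. All other results of this paper are unconditional.

\subsection{Previous Work}

Okun~\cite{Okun} extended the Farrell--Jones construction to other high-dimensional locally symmetric spaces. In dimension four, Davis, Hayden, Huang, Ruberman and Sunukjian~\cite{DHHRS} constructed exotic pairs of closed aspherical manifolds. Their examples come from the reflection group trick, which does not start from a prescribed closed manifold.

The punctured spheres of~\cite{OA1} are asserted not to embed in $S^4$. This would distinguish $M\#X_i$ from $M$ whenever $M$ is covered by $\R^4$, and exotic $4$-tori are among the conditional consequences discussed in~\cite{Cond}. Such an embedding obstruction does not by itself distinguish two exotic copies from each other. Indeed, for a fixed $\Sigma$ the manifolds $M\#n\Sigma$ with $n\ge1$ all have the same universal cover.

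The work closest to ours is that of Akhmedov and Park~\cite{AP}. Assuming the same announced theorem, they obtain infinitely many smooth structures on $\#^g(S^1\times S^3)$ and on $S^1\times L(p,q)$. They recover the homotopy sphere summand, or a multiple of it, by surgery on circles in a finite cover. This cannot be done for a hyperbolic $4$-manifold: its Euler characteristic is positive and each surgery adds $2$, so the result is never a homotopy sphere.

\subsection{Our contribution}

We transfer a diffeomorphism $f\colon M\#P\to M\#Q$ to the $4$-sphere one piece at a time. After a reduction, $f$ is homotopic to the identity over $M$, and so it moves points a bounded distance. It can then be pulled back along any immersion into $M$ that expands lengths by a large enough factor.

Suppose that $A\subset\R^4$ is a finite union of cubes and that such an immersion $J$ is defined near $\partial A$. We insert copies of $P$ inside $A$ and copies of $Q$ outside, and reglue along $\partial A$ by the pullback of $f$. This gives an invariant $[A,J]$ in the connected sum monoid of $4$-manifolds with $P$ and $Q$ inverted. There are two main steps.
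\begin{itemize}
\item We compute $[A,J]$ when $A$ is a cube, for two regular homotopy classes of immersions. These are the classes of the inclusion and of the inversion in a sphere. The second one accounts for the Euler class of $M$.
\item We deform a union of cubes to the empty set, so that the images of the boundaries sweep out $M$ with degree $k\ne0$. The deformation comes from a null-homotopy in the suspension of a frame bundle. Following $[A,J]$ along it gives $k(P-Q)=0$.
\end{itemize}

Several ingredients have a long history. The immersed punctured torus comes from Kirby's torus trick~\cite{Kirby}. Families of exponential maps were used in a similar spirit by Farrell--Hsiang~\cite{FH} and Ferry--Weinberger~\cite{FW}. The invariant resembles the flux of a quantum cellular automaton, which Freedman and Hastings~\cite{FrH} study by pulling back along immersions.

The method does not decide whether one can take $N=1$, and it leaves the complex hyperbolic case open.

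\subsection*{Notation and conventions}
Manifolds are smooth, and closed $4$-manifolds are connected and oriented. All immersions have codimension zero and preserve orientation. Through Theorem~\ref{thm:marked}, $M$ is any closed nonpositively curved $4$-manifold of signature zero; in particular, it is aspherical. We fix a point $p\in M$. If $C$ is a $4$-chain in $M$ whose boundary misses $p$, then $\deg C$ is its class in $H_4(M,M\setminus p)=\Z$.

A \emph{lattice cube} is a set $a+[0,n]^4$ with $a\in\Z^4$ and $n$ a positive integer. We identify its boundary with $S^3$ by radial projection from its center. A \emph{cubical set} $A$ is a finite, possibly empty, union of lattice cubes, and $\nu(A)$ is the closed $\frac1{10}$-neighborhood of $\partial A$.

\section{Some topological constructions}

\subsection{A null-homotopy in the suspended frame bundle}

Let $\mathrm{pr}\colon F\to M$ be the bundle of oriented orthonormal frames. We view a frame at $x$ as an isometry $\R^4\to T_xM$. Put $F_0=F|_{M\setminus p}$ and fix $y_0\in F_0$. Choose a section of $F$ over a small ball centered at $p$, and let $\mu\colon S^3\to F_0$ be its restriction to the boundary.

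Fix a reflection $\rho$ of $\R^4$, and define
\[
\tau\colon S^3\to SO(4),\qquad \tau(v)=\rho\circ r_v,
\]
where $r_v$ is the reflection in $v^\perp$. This map generates the kernel of $\pi_3SO(4)\to\pi_3SO(5)$; see~\cite[Section~23]{Steenrod}. It gives a map $y_0\tau$ from $S^3$ to a fiber of $F_0$.

The next lemma is the only place where the signature is used.

\begin{lem}\label{lem:homology}
There are integers $k\ne0$ and $l\ge0$ such that $k[\mu]+l[y_0\tau]=0$ in $H_3(F_0;\Q)$.
\end{lem}

\begin{proof}
We use rational coefficients. The group $SO(4)$ is connected and has no homology in degrees $1$ and $2$, so the Serre spectral sequence gives an exact sequence
\[
H_3(SO(4))\to H_3(F_0)\to H_3(M\setminus p).
\]
The sphere $\mathrm{pr}\circ\mu$ bounds the complement of the ball. Hence $[\mu]$ is the image of some $\theta\in H_3(SO(4))$. Since $\mu$ is null-homotopic in $F$, the class $\theta$ vanishes in $H_3(F)$.

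Let $F'=F\times_{SO(4)}SO(5)$. A generator of $H^3(SO(5))$ transgresses to a multiple of $p_1(M)$, which is zero by the signature theorem. Thus $H_3(SO(5))\to H_3(F')$ is injective, and $\theta$ vanishes in $H_3(SO(5))$. For both $SO(4)$ and $SO(5)$ we have $H_3=\pi_3\otimes\Q$, so $\theta$ is a rational multiple of $[\tau]$. Now clear denominators, and change both signs if necessary.
\end{proof}

Write $\R^5_+=\R^4\times[0,\infty)$.

\begin{lem}\label{lem:sweep}
There are an integer $k\ne0$, disjoint lattice cubes $D_0,\dots,D_l$, a continuous function $\psi\colon\R^5_+\to[-1,1]$ equal to $1$ outside a compact set, and a smooth map $g\colon\{|\psi|<1\}\to F_0$, with the following properties.
\begin{enumerate}
\item $\{\psi\le0\}\cap(\R^4\times[0,1])=(D_0\cup\dots\cup D_l)\times[0,1]$.
\item On $\partial D_0\times\{0\}$, the map $g$ is homotopic in $F_0$ to a degree $k$ self-map of $S^3$ followed by $\mu$. On $\partial D_r\times\{0\}$ with $r\ge1$, it is homotopic in $F_0$ to $y_0\tau$.
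\end{enumerate}
\end{lem}

\begin{proof}
Let $SF_0$ be the suspension, obtained from $F_0\times[-1,1]$ by collapsing each end. It is simply connected, so $\Omega SF_0$ is a connected $H$-space. The rational Hurewicz homomorphism of such a space is injective~\cite[Appendix]{MM}. Apply the map $F_0\to\Omega SF_0$ to Lemma~\ref{lem:homology}. We find that $k[S\mu]+l[S(y_0\tau)]$ has finite order in $\pi_4(SF_0)$. After multiplying $k$ and $l$ by a positive integer, this class is zero.

Let $\alpha_0,\dots,\alpha_l\colon S^3\to F_0$ be the maps named in (2). Let $D_r$ be the cube of side $2$ centered at $o_r=(10r,0,0,0)$. On $\R^4$, put
\[
\psi(z)=\min\Bigl(1,\ \min_r\|z-o_r\|_\infty-1\Bigr),\qquad
g(z)=\alpha_r\Bigl(\frac{z-o_r}{|z-o_r|}\Bigr)\quad\text{if }0<\|z-o_r\|_\infty<2.
\]
The pair $(g,\psi)$ defines a map $\R^4\cup\{\infty\}\to SF_0$ that represents $\pm\sum_r[S\alpha_r]=0$. Hence there is a compactly supported homotopy from it to the constant map at the top vertex. Run this homotopy during the time interval $[1,2]$ and keep it stationary at all other times. The two coordinates of the resulting map $\R^5_+\to SF_0$ are $g$ and $\psi$. Finally, replace $g$ by a homotopic smooth map.
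\end{proof}

\subsection{Expanding immersions}\label{subsec:expanding}

Fix a number $L>0$, to be specified in Section~\ref{subsec:notation}. An immersion $J$ of Riemannian manifolds is \emph{expanding} if $|dJ(v)|>L|v|$ for all $v\neq0$. We use the following theorem of Hirsch and Phillips~\cite{Hirsch,Phillips}.

\begin{thm}\label{thm:hirsch}
Let $U$ be a connected, noncompact, parallelized $4$-manifold without boundary. Taking the derivative gives a bijection from the regular homotopy classes of immersions $U\to\R^4$ to the homotopy classes of maps $U\to GL_4^+(\R)$.
\end{thm}

Applying this to a punctured $4$-torus, we obtain a $\Z^4$-periodic immersion
\[
j\colon\R^4\setminus\bigl(\Z^4+(\tfrac12,\tfrac12,\tfrac12,\tfrac12)\bigr)\to\R^4
\]
whose derivative is null-homotopic. Let $G$ be the closed $\frac1{10}$-neighborhood of the $3$-skeleton of the unit cubical grid. It contains $\nu(A)$ for every cubical set $A$. As $G/\Z^4$ is compact, $j$ is bounded on $G$. After multiplying $j$ by a constant, we have $|dj(v)|\ge2L|v|$ on $G$.

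Fix a Riemannian metric on $F$. For a smooth map $u$ from an open subset of $\R^4$ to $F$, put
\[
J_u(z)=\exp\bigl(u(z)\,j(z)\bigr)\in M.
\]

\begin{lem}\label{lem:slow}
There is $\varepsilon>0$ such that, if $|du|<\varepsilon$, then $J_u$ is an expanding immersion near each point of $G$ in the domain of $u$. The same $\varepsilon$ works with $j+b$ in place of $j$, for every $b\in\R^4$ with $|b|\le1$.
\end{lem}

\begin{proof}
Write $E(y,v)=\exp(yv)$, so that $dJ_u=d_vE\circ dj+d_yE\circ du$. In nonpositive curvature, the derivative of the exponential map does not decrease lengths. So the first term preserves orientation and expands lengths by a factor of at least $2L$. Since $F$ is compact and $j(G)$ is bounded, the second term has norm less than $L$ when $\varepsilon$ is small, uniformly in $b$.
\end{proof}

We call $u$ \emph{slow} if $|du|<\varepsilon$.

\section{An invariant from regluing the four-sphere}\label{sec:invariant}

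\subsection{Notations}\label{subsec:notation}

Let $P$ be a closed $4$-manifold, and let $P^\circ$ be the complement of an open ball in $P$. Form $M\#P$ at $p$. Stretching a collar radially gives a smooth collapse map $c_P\colon M\#P\to M$, which sends $P^\circ$ to $p$ and maps the complement of $P^\circ$ diffeomorphically onto $M\setminus p$.

In this section and the next, we fix closed $4$-manifolds $P,Q$ and an orientation-preserving diffeomorphism
\begin{equation}\label{eq:marked}
f\colon M\#P\to M\#Q\qquad\text{with}\qquad c_Q\circ f\simeq c_P.
\end{equation}
Put $X=M\#P$, and choose a smooth homotopy $h_t\colon X\to M$ from $h_0=c_P$ to $h_1=c_Q\circ f$. The \emph{track} of $\xi\in X$ is the path $t\mapsto h_t(\xi)$. Put $\eta=\frac1{100}$, and choose $L$ so that every track has length less than $\eta L$.

Oriented diffeomorphism classes of closed $4$-manifolds form a commutative monoid under connected sum. Let $\mathcal M$ be its localization in which $P$ and $Q$ are inverted, written additively. Thus two manifolds $Y,Y'$ are equal in $\mathcal M$ exactly when $Y\#aP\#bQ\cong Y'\#aP\#bQ$ for some $a,b\ge0$. Any summand of an invertible element is invertible. We set
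\[
\delta=P-Q\in\mathcal M.
\]

A \emph{pair} $(A,J)$ consists of a cubical set $A$ and an expanding immersion $J$ from a neighborhood of $\nu(A)$ to $M$. It is \emph{regular} if $p\notin J(\partial A)$. A \emph{deformation} of a pair is a regular homotopy of $J$ through expanding immersions of a neighborhood of $\nu(A)$.

\subsection{The reglued manifold}

Let $(A,J)$ be a pair. Give $S^4=\R^4\cup\{\infty\}$ a metric that is Euclidean on a large ball containing the $1$-neighborhoods of the cubical sets under discussion. Let $d$ be the signed distance to $\partial A$, negative inside $A$, with $d=+\infty$ if $A$ is empty. Choose an open set $U\subset S^4$ containing $\{|d|\le3\eta\}$ such that $J$ is defined and expanding near $\overline U$. The set
\[
Z=J^{-1}(p)\cap U
\]
is finite. Form the pullbacks
\[
U_P=\{(z,\xi)\in U\times X: J(z)=h_0(\xi)\},\qquad
U_Q=\{(z,\xi)\in U\times X: J(z)=h_1(\xi)\}.
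\]
These are oriented manifolds whose projections to $X$ are immersions. The manifold $U_P$ is obtained from $U$ by a connected sum with $P$ at each point of $Z$. Gluing it to $S^4\setminus Z$ gives a closed manifold $S_P\cong|Z|P$. It has a projection $\pi_P\colon S_P\to S^4$ with connected fibers. Define $S_Q\cong|Z|Q$ and $\pi_Q$ in the same way.

Let $O\subset U_P$ be the set of points $(z,\xi)$ for which the track of $\xi$ lifts through $J$ to a path in $U$ starting at $z$. If the lift ends at $z'$, put $\phi(z,\xi)=(z',\xi)\in U_Q$. By uniqueness and continuity of path lifting, $O$ is open and $\phi$ is a continuous injection. Since $\phi$ commutes with the projections to $X$, it is an orientation-preserving smooth open embedding. Let
\[
\mathcal X=S_P\cup_\phi S_Q,
\]
a smooth oriented manifold that need not be Hausdorff. We regard $S_P$ and $S_Q$ as open subsets of $\mathcal X$ with intersection $O$.

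Since $J$ is expanding, any partial lift of a track or of a reversed track has length less than $\eta$. The whole lift therefore exists if the closed $\eta$-ball about its starting point lies in $U$. This gives two facts.
\begin{itemize}
\item[(a)] On $O$, the maps $\pi_P$ and $\pi_Q$ are at distance less than $\eta$ from each other.
\item[(b)] Every point of $S_P$ or $S_Q$ that lies over $\{|d|\le2\eta\}$ belongs to $O$.
\end{itemize}
Define a subset of $\mathcal X$ by
\[
Y(A)=O\cup\pi_P^{-1}(A)\cup\pi_Q^{-1}(S^4\setminus A).
\]

\begin{lem}\label{lem:manifold}
The set $Y(A)$ is open in $\mathcal X$, and it is a closed connected $4$-manifold.
\end{lem}

\begin{proof}
By (a) and (b),
\begin{equation}\label{eq:cover}
Y(A)=\pi_P^{-1}\{d<\eta\}\cup\pi_Q^{-1}\{d>-\eta\},
\end{equation}
and the same equality holds with weak inequalities. Hence $Y(A)$ is open and compact.

Suppose that two points of $\mathcal X$ have no disjoint neighborhoods. Then one lies in $S_P\setminus O$, the other lies in $S_Q\setminus O$, and both are limits of one sequence in $O$. By (a) and (b), their projections lie on the same side of $\partial A$. So only one of the two points belongs to $Y(A)$, and $Y(A)$ is Hausdorff.

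Finally, take a locally constant function on $Y(A)$. The projections are closed maps with connected fibers, so it descends to locally constant functions $\beta_P$ on $\{d<\eta\}$ and $\beta_Q$ on $\{d>-\eta\}$. Both are constant on the open $\eta$-ball about any point of $\partial A$, and they agree there by (a) and (b). They therefore define a locally constant function on $S^4$, which is constant.
\end{proof}

\begin{defn}
The invariant of the pair $(A,J)$ is
\[
[A,J]=Y(A)-|Z\cap A|\,P-|Z\setminus A|\,Q=Y(A)-S_Q-|Z\cap A|\,\delta\in\mathcal M.
\]
\end{defn}

This does not depend on $U$. Indeed, the gluing of the two sets in~\eqref{eq:cover} uses only lifts inside $\{|d|\le3\eta\}$. Enlarging $U$ therefore changes $Y(A)$ by one summand $P$ for each new point of $Z\cap A$ and one summand $Q$ for each new point of $Z\setminus A$. In particular, the choice of metric near $\infty$ is immaterial. Note also that $Y(\emptyset)=S_Q$, so $[\emptyset,J]=0$.

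\subsection{The deformation and addition formulas}

\begin{prop}\label{prop:deform}
Let $J_s$, $0\le s\le1$, be a deformation between regular pairs $(A,J_0)$ and $(A,J_1)$. Let $T$ be the $4$-chain in $M$ swept out by $J_s(\partial A)$, oriented so that $\partial T=J_1(\partial A)-J_0(\partial A)$. Then
\[
[A,J_1]=[A,J_0]-\deg(T)\,\delta.
\]
\end{prop}

\begin{proof}
Being expanding is an open condition. After a small perturbation fixing the ends, we may assume that $J_s(\partial A)$ meets $p$ finitely often, always transversely and at interior points of $3$-dimensional faces.

Fix $s_0$, and use $U=\{|d|<5\eta\}$ for $J_{s_0}$. For $s$ near $s_0$, the implicit function theorem and isotopy extension give diffeomorphisms $e_s$ of $S^4$, close to the identity, with $J_s\circ e_s=J_{s_0}$ near $\overline U$. Use the open set $e_s(U)$ for $J_s$. Then $e_s$ matches the sets $Z$ and the lifts of tracks, so it induces a diffeomorphism between the spaces $\mathcal X$ at times $s_0$ and $s$. By (b), it moves the projection of no point of $\mathcal X\setminus O$ across $\partial A$. It therefore matches the manifolds $Y(A)$.

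It follows that $[A,J_s]$ changes only through the term $|Z\cap A|$. It increases by $\delta$ when a point of $J_s^{-1}(p)$ leaves $A$, and decreases by $\delta$ when one enters. When a point leaves, the hypersurface $J_s(\partial A)$ crosses $p$ moving in its inward direction, which contributes $-1$ to $\deg T$. An entering point contributes $+1$.
\end{proof}

\begin{prop}\label{prop:add}
Let $D$ be a lattice cube whose interior is disjoint from the cubical set $A$. If $(A,J)$ and $(D,J)$ are regular pairs, then
\[
[A\cup D,J]=[A,J]+[D,J].
\]
\end{prop}

\begin{proof}
Let $U$ be the open $\frac1{10}$-neighborhood of $\partial A\cup\partial D$. We use it for all four sets $A\cup D$, $A$, $D$ and $\emptyset$, so that the four manifolds lie in the same space $\mathcal X$. Put
\[
H_P=\pi_P^{-1}(D)\setminus O,\qquad H_Q=\pi_Q^{-1}(D)\setminus O.
\]
By definition, $Y(A)$ is obtained from $Y(A\cup D)$ by removing $H_P$ and adding $H_Q$.

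Choose a smooth convex ball $\Delta\subset\operatorname{int}D$ whose boundary misses $Z$ and which contains every point of $D$ at distance at least $\eta$ from $\partial D$. Then $K=\pi_P^{-1}(\Delta)$ is bounded by a smooth $3$-sphere, and by (b) its interior contains $H_P$. The manifold $W=Y(A\cup D)\setminus\operatorname{int}K$ is therefore also contained in $Y(A)$. Its closed complement there is
\[
K'=(K\setminus H_P)\cup H_Q.
\]
Parametrize the common boundary sphere, and use hats to denote the result of capping it with a ball. Then
\[
Y(A\cup D)\cong\widehat W\#\widehat K,\qquad Y(A)\cong\widehat W\#\widehat K'.
\]
The manifold $\widehat K$ is a summand of $S_P$, so it is invertible in $\mathcal M$. Hence
\[
Y(A)=Y(A\cup D)+\theta,\qquad\text{where }\theta=\widehat K'-\widehat K.
\]
The same argument, with the same $K$ and $K'$, gives $S_Q=Y(\emptyset)=Y(D)+\theta$. So $\theta$ is invertible, and $Y(A\cup D)=Y(A)+Y(D)-S_Q$. By regularity, $|Z\cap(A\cup D)|=|Z\cap A|+|Z\cap D|$, and the formula follows.
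\end{proof}

\section{The computation for cubes}

Let $(D,J)$ be a regular pair in which $D$ is a lattice cube. Since $M$ is aspherical, $J|_{\partial D}$ extends continuously over $D$, uniquely up to homotopy relative to $\partial D$. Let $w(D,J)$ be the degree of such an extension over $p$.

\subsection{Computation via the inclusion and the inversion}

Call a pair $(D,J)$ \emph{standard} if $J$ can be deformed to a map $z\mapsto\exp(y\,I(z))$, where $y$ is a fixed frame, $I$ is an expanding immersion into $\R^4$, and $dI\colon\partial D\to GL_4^+(\R)$ is homotopic either to a constant or to $\tau$.

\begin{prop}\label{prop:cube}
If $(D,J)$ is regular and standard, then $[D,J]=-w(D,J)\,\delta$.
\end{prop}

\begin{proof}
A deformation changes $w(D,J)$ by $\deg T$. By Proposition~\ref{prop:deform}, it suffices to prove the formula for one regular pair in the deformation class of $(D,J)$.

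Let $o$ be the center of $D$, and consider the immersions
\[
I_0(z)=z,\qquad I_1(z)=\rho\Bigl(\frac{z-o}{|z-o|^2}\Bigr).
\]
The derivative of $I_0$ is constant. On $\partial D$, the derivative of $I_1$ is a positive multiple of $\tau$. By Theorem~\ref{thm:hirsch}, applied to an open shell around $\nu(D)$, the immersion $I$ is regularly homotopic to $I_i$ for $i=0$ or $i=1$. As $\nu(D)$ is compact, this regular homotopy becomes expanding near $\nu(D)$ when multiplied by a large constant $\lambda$. So we can deform $I$ through expanding immersions, first to $\lambda I$, then to $\lambda I_i$, and then to any translate $\lambda I_i+b$. Composition with $v\mapsto\exp(yv)$ keeps these immersions expanding. We may therefore assume that
\[
J(z)=\exp\bigl(y(\lambda I_i(z)+b)\bigr),
\]
with $\lambda$ as large as we wish. For generic $b$ the pair is regular.

\textbf{Case 1: $i=0$.} Here $J$ is expanding on all of $\R^4$. Let $U$ be the open $\frac1{10}$-neighborhood of $D$. Then every point of $S_P$ or $S_Q$ over $D$ belongs to $O$, so $Y(D)=S_Q$. The immersion $J$ itself extends over $D$, so $w(D,J)=|Z\cap D|$. Hence $[D,J]=-w(D,J)\,\delta$.

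\textbf{Case 2: $i=1$.} The map $I_1$ extends to a diffeomorphism $S^4\setminus o\to\R^4$. Let $U$ be the open $\frac1{10}$-neighborhood of $S^4\setminus D$. For large $\lambda$, the immersion $J$ is expanding near $\overline U$. Then every point of $S_P$ or $S_Q$ over $S^4\setminus D$ belongs to $O$, so $Y(D)=S_P$. Hence
\[
[D,J]=|Z|\,\delta-|Z\cap D|\,\delta=|Z\setminus D|\,\delta.
\]
The map $J$ on $S^4\setminus\operatorname{int}D$, together with an extension over $D$, gives a map $S^4\to M$ of degree $|Z\setminus D|+w(D,J)$. This degree is zero because $M$ is aspherical, and the formula follows.
\end{proof}

\subsection{Computation for slow maps}

\begin{lem}\label{lem:standard}
Let $D$ be a lattice cube.
\begin{enumerate}
\item If $u$ is defined and slow near $D\cup\nu(D)$, then $(D,J_u)$ is standard.
\item Let $g$ be a smooth map from a neighborhood of $\partial D$ to $F$, whose restriction to $\partial D$ is homotopic to a constant or to $y_0\tau$. Put $u(z)=g(z/m)$. Then $(mD,J_u)$ is standard for all large integers $m$.
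\end{enumerate}
Both conclusions persist when $j$ is replaced by $j+b$ with $|b|\le1$.
\end{lem}

\begin{proof}
For (1), the set $D\cup\nu(D)$ is convex. Let $o$ be its center. The maps $z\mapsto u(o+s(z-o))$, for $0\le s\le1$, are slow. By Lemma~\ref{lem:slow} they deform $J_u$ to $\exp(u(o)j)$, and $dj$ is null-homotopic.

For (2), choose a compact shell around $\partial D$ on which $g$ is smoothly homotopic to $y_0a$. Here $a$ takes values in $SO(4)$ and is either constant or the radial extension of $\tau$. For large $m$, the rescaled homotopy is defined near $\nu(mD)$ and consists of slow maps. It deforms $J_u$ to $\exp(y_0I)$, where $I(z)=a(z/m)j(z)$. Since $j$ is bounded on $G$,
\[
dI=a(z/m)\,dj+O(1/m)
\]
uniformly on $\nu(mD)$. So for large $m$ the immersion $I$ is expanding, and its derivative on $\partial(mD)$ lies in the homotopy class of $a$.

The last assertion holds because translating $j$ is a deformation, by Lemma~\ref{lem:slow}.
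\end{proof}

\section{Proof of the main theorem}

We first treat diffeomorphisms that are homotopic to the identity over $M$. Here $M$ need not be locally symmetric or negatively curved, and $P$ and $Q$ need not be simply connected.

\begin{thm}\label{thm:marked}
Let $M$ be a closed nonpositively curved $4$-manifold of signature zero, and let $P$ and $Q$ be closed $4$-manifolds. If there is a diffeomorphism as in~\eqref{eq:marked}, then $NP\cong NQ$ for some $N\ge1$.
\end{thm}

\begin{proof}
Take $k$, $D_0,\dots,D_l$, $\psi$ and $g$ from Lemma~\ref{lem:sweep}. The first three steps show that $k\delta=0$.

\textbf{Step 1: a cubical sweep.} Let $m$ be a large integer, and put $u(x)=g(x/m)$. Let $\Omega$ be the union of the unit $5$-cubes of the integer grid in $\R^5_+$ that are contained in $m\{\psi\le0\}$. Define cubical sets $A_i$, for $i\ge0$, by
\[
\Omega\cap\bigl(\R^4\times(i,i+1)\bigr)=A_i\times(i,i+1).
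\]
Then $A_0=mD_0\cup\dots\cup mD_l$, and $A_i$ is empty for large $i$. The boundary of $\Omega$ in $\R^5$ consists of
\begin{itemize}
\item the \emph{bottom cubes} $mD_r\times\{0\}$;
\item the \emph{walls} $\partial A_i\times[i,i+1]$;
\item the \emph{horizontal faces} $D\times\{i\}$, where $i\ge1$ and $D$ is a unit lattice cube contained in exactly one of $A_{i-1}$ and $A_i$.
\end{itemize}
For a horizontal face, put $e(D,i)=1$ if $D\subset A_i$, and $e(D,i)=-1$ otherwise.

Each point of a wall or a horizontal face lies both in a $5$-cube of $\Omega$ and in a $5$-cube of $\R^5_+$ that is not in $\Omega$. It is therefore within distance $\sqrt5$ of $m\{\psi=0\}$. The set $\{\psi=0\}$ is compact and lies in the domain of $g$. So for large $m$ the map $u$ is defined, with $|du|<\varepsilon$, on the $1$-neighborhood in $\R^5_+$ of all walls and horizontal faces.

Put $J_s=J_{u(\cdot,s)}$. Then $(A_i,J_s)$, for $i\le s\le i+1$, is a deformation. By Lemma~\ref{lem:standard}(1), the pair $(D,J_i)$ is standard for each horizontal face $D\times\{i\}$. By Lemma~\ref{lem:standard}(2), each pair $(mD_r,J_0)$ is standard for large $m$; for $r=0$ this uses that $\mu$ is null-homotopic in $F$. Fix such an $m$.

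The exponential map at each point of $M$ is a local diffeomorphism. By Sard's theorem, we may therefore replace $j$ by a small generic translate so that, for each integer $i$, the map $J_i$ misses $p$ on the $3$-cubes at height $i$ of all walls and horizontal faces. All pairs that we use at integer times are then regular.

\textbf{Step 2: following the invariant.} By Propositions~\ref{prop:add} and~\ref{prop:cube},
\begin{equation}\label{eq:start}
[A_0,J_0]=-\sum_rw(mD_r,J_0)\,\delta.
\end{equation}
Let $T_i$ be the chain swept out by $J_s(\partial A_i)$ for $i\le s\le i+1$. By Proposition~\ref{prop:deform},
\begin{equation}\label{eq:wall}
[A_i,J_{i+1}]=[A_i,J_i]-\deg(T_i)\,\delta.
\end{equation}
Both $A_{i-1}$ and $A_i$ are obtained from the union of their common unit cubes by adding horizontal faces one at a time. The boundary of each intermediate set, placed at height $i$, lies in the union of the walls and horizontal faces. So Propositions~\ref{prop:add} and~\ref{prop:cube} apply at each stage, and give
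\begin{equation}\label{eq:face}
[A_i,J_i]=[A_{i-1},J_i]-\sum_De(D,i)\,w(D,J_i)\,\delta.
\end{equation}
The sequence ends with the empty set, whose invariant is zero. Combining \eqref{eq:start}, \eqref{eq:wall} and \eqref{eq:face}, we get $n\delta=0$, where
\[
n=\sum_rw(mD_r,J_0)+\sum_i\deg T_i+\sum_{D,i}e(D,i)\,w(D,J_i).
\]

\textbf{Step 3: the degree.} Orient the $i$-th wall $V_i$ so that $\partial V_i=\partial A_i\times\{i+1\}-\partial A_i\times\{i\}$. Then
\[
C=A_0\times\{0\}+\sum_iV_i+\sum_{D,i}e(D,i)\,D\times\{i\}
\]
is a cycle. Let $\Gamma\subset\partial\Omega$ be the union of the walls and the boundaries of the horizontal faces. Extend the map $(z,s)\mapsto J_s(z)$ from $\Gamma$ over the horizontal faces and the bottom cubes. This gives a map $\bar J\colon\partial\Omega\to M$, and $n=\deg(\bar J_*C)$.

Scaling $j$ to zero gives a homotopy from $\bar J|_\Gamma$ to $\mathrm{pr}\circ u$, which we extend to a homotopy of $\bar J$. Since $\pi_4(M)=0$, a further homotopy relative to $\Gamma$ makes $\bar J$ equal to $\mathrm{pr}\circ u$ on the horizontal faces as well. The map $\mathrm{pr}\circ u$ misses $p$, so now only the bottom cubes contribute to the degree. By Lemma~\ref{lem:sweep}(2), the cube $mD_0$ contributes $k$ and the others contribute $0$. Thus $n=k$, and $k\delta=0$.

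\textbf{Step 4: removing the localization.} Replacing $k$ by $|k|$, we have shown that
\[
kP\#T\cong kQ\#T
\]
for some $T=aP\#bQ$. Let $y$ be a frame at $p$. Carry out the construction of $S_P$, $S_Q$ and $O$ in Section~\ref{sec:invariant} for the immersion $J(z)=\exp(2L\,yz)$, with $U$ the unit ball. The set $O$ contains both $\pi_P^{-1}(0)=P^\circ$ and $\pi_Q^{-1}(0)=Q^\circ$. Hence $P$ is a connected summand of $S_Q\cong|Z|Q$, and $Q$ is a connected summand of $S_P\cong|Z|P$.

It follows that $T$ is a connected summand of both $rP$ and $rQ$ for all large $r$. Choose such an $r$ divisible by $k$. Then
\[
kP\#rQ\cong kQ\#rQ\qquad\text{and}\qquad kP\#rP\cong kQ\#rP.
\]
Applying each of these $r/k$ times gives $2rQ\cong rP\#rQ\cong2rP$.
\end{proof}

It remains to deal with the action of a diffeomorphism on the fundamental group.

\begin{lem}\label{lem:rigidity}
Let $M$ be as in Theorem~\ref{thm:main}, and let $\alpha$ be an automorphism of $\pi_1M$. There are an integer $r\ge1$ and a finite cover $M_1\to M$ such that $\alpha^r$ preserves $\pi_1M_1$ and acts on it, up to conjugation, as some diffeomorphism of $M_1$ does.
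\end{lem}

\begin{proof}
If $M$ is negatively curved, then $\operatorname{Out}(\pi_1M)$ is finite~\cite[5.4.A]{Gromov}, and we can take $M_1=M$.

Suppose that $M$ is locally symmetric. By~\cite{Eberlein}, it has a finite cover $M_1$ diffeomorphic to $T^a\times B$, where $B$ is a point or a closed locally symmetric space of noncompact type. After a further finite cover, $B$ is a point, a hyperbolic surface, a product of two hyperbolic surfaces, or irreducible of dimension at least three. Since $\pi_1M$ has only finitely many subgroups of each index, some power $\alpha^r$ preserves $\pi_1M_1$.

Every automorphism of $\pi_1B$ is induced by a diffeomorphism. For a surface this is the Dehn--Nielsen theorem, and in the irreducible case it is Mostow rigidity~\cite{Mostow}. For a product of surfaces, an automorphism preserves or exchanges the two factors, because their union is the set of elements with nonabelian centralizer. So the Dehn--Nielsen theorem applies again.

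The center of $\pi_1M_1=\Z^a\times\pi_1B$ is $\Z^a$. Hence every automorphism of this group has the form $(v,\gamma)\mapsto(\Lambda v+\beta(\gamma),\chi(\gamma))$, where $\Lambda\in GL_a(\Z)$, $\beta\colon\pi_1B\to\Z^a$ is a homomorphism, and $\chi$ is an automorphism. Choose a smooth map $b\colon B\to T^a$ inducing $\beta$ and a diffeomorphism $\Psi$ of $B$ inducing $\chi$. Then $(t,x)\mapsto(\Lambda t+b(x),\Psi(x))$ is the required diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $P$ and $Q$ are simply connected, the collapse maps identify the fundamental groups of $M\#P$ and $M\#Q$ with $\pi_1M$. The given diffeomorphism induces an automorphism $\alpha$, well defined up to conjugation, which preserves the fundamental class in $H_4(\pi_1M)=H_4(M)$.

By the disk theorem, the diffeomorphism gives one from $M\#P\#T$ to $M\#Q\#T$ inducing $\alpha$, for any closed simply connected $T$. Exchanging the summands one at a time gives a diffeomorphism $M\#rP\to M\#rQ$ inducing $\alpha^r$. Take $r$ and $M_1$ from Lemma~\ref{lem:rigidity}, and let $q$ be the degree of the cover. The diffeomorphism lifts to
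\[
f_1\colon M_1\#qrP\to M_1\#qrQ.
\]
The diffeomorphism of $M_1$ given by the lemma preserves the fundamental class. By the disk theorem again, it gives a self-diffeomorphism of $M_1\#qrQ$ with the same action on the fundamental group. Composing $f_1$ with its inverse, we may assume that $f_1$ induces an inner automorphism. As $M_1$ is aspherical, $f_1$ then satisfies~\eqref{eq:marked}. The manifold $M_1$ is nonpositively curved and has signature zero, so Theorem~\ref{thm:marked} gives $NqrP\cong NqrQ$ for some $N\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:comm}]
A connected cover of $M\#P$ of degree $q$ has the form $M_1\#qP$, where $M_1\to M$ has degree $q$. Suppose that two such covers satisfy $M_1\#qP\cong M_2\#q'Q$. The induced isomorphism $\pi_1M_1\to\pi_1M_2$ preserves fundamental classes. By Mostow rigidity, it comes from an orientation-preserving isometry. Comparing volumes gives $q=q'$, and Theorem~\ref{thm:main} for $M_1$ gives $NqP\cong NqQ$ for some $N$.

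Conversely, suppose that $NP\cong NQ$. It suffices to find a finite cover of $M$ whose degree is divisible by $N$. Take a nontrivial $\gamma\in\pi_1M$. Abelian subgroups of $\pi_1M$ are separable~\cite{Hamilton}. So there is a finite quotient in which none of $\gamma,\dots,\gamma^{N-1}$ lies in the image of $\langle\gamma^N\rangle$. That image has index $N$ in the image of $\langle\gamma\rangle$, so $N$ divides the order of the quotient. Its kernel gives the cover.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:infinite}]
Each $M\#X_i$ is homeomorphic to $M$ by Freedman's theorem~\cite{Freedman}. By (S) and Theorem~\ref{thm:main}, no two of these manifolds are orientation-preservingly diffeomorphic. Each unoriented diffeomorphism class therefore contains at most two of them, so they give infinitely many smooth structures. If $M$ is real hyperbolic, the same argument applies to commensurability classes by Corollary~\ref{cor:comm}.
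\end{proof}

\end{document}
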